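\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem*{mainC}{Main Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\FB}{\operatorname{FB}}

\title{The Normality of Abelian $G$-Hilbert Schemes}
\author{Claude}
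\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite abelian group $G$ acting linearly on $\A^n$, the $G$-Hilbert scheme is a canonical toric birational model of $\A^n/G$. Nakamura asked whether it is always normal, and Craw, Maclagan and Thomas found a counterexample with $n=6$. We settle the question in every dimension. For $n=3$ the $G$-Hilbert scheme is always normal and has at worst ordinary double points. This was previously known when $\A^3/G$ has canonical singularities. For $n\geq 4$ normality fails, already for a cyclic subgroup of $SL_4$ of order $26$, and it fails for almost all cyclic subgroups of $GL_n$ and of $SL_n$. The proofs study the monomials of least weight in each character of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite abelian group acting linearly on $\A^n$. The \emph{$G$-Hilbert scheme} $\Hilb^G(\A^n)$ (Section \ref{sec:statement}) parametrizes the free $G$-orbits and their flat limits. It is a toric birational model of $\A^n/G$, and in the classical cases of the McKay correspondence it is a resolution of singularities. In general it is singular, and Nakamura asked whether it is at least normal \cite[Remark 2.10]{Nak}. Craw, Maclagan and Thomas gave a counterexample in dimension six \cite{CMT}. In this paper we decide the question in every dimension.

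For $n=3$ we prove (Main Theorem A) that $\Hilb^G(\A^3)$ is always normal and that its only singularities are ordinary double points. For $n\geq4$ we show that normality fails for explicit cyclic subgroups of $SL_4$ (Main Theorem B), and in fact for almost all cyclic groups (Main Theorem C). All three results come from the combinatorics of \emph{minimal monomials} (Section \ref{sec:minimal}). The first two proofs are elementary. The third also uses equidistribution in the space of lattices.

\subsection{Statement of main results}\label{sec:statement}

We work over an algebraically closed field $\Bbbk$. Let $G\subset GL_n$ be a finite abelian subgroup of order prime to the characteristic, which we may assume to be diagonal. A \emph{$G$-cluster} is a $G$-invariant finite subscheme of $\A^n$ whose coordinate ring is the regular representation. Following Nakamura, we write $\Hilb^G(\A^n)$ for the irreducible component of the moduli space of $G$-clusters that contains the free orbits. Other components can exist, even for $n=3$ \cite{CMT}, and we do not study them. The cyclic group generated by $\operatorname{diag}(\zeta^{a_1},\dots,\zeta^{a_n})$, with $\zeta$ a primitive $r$-th root of unity, is denoted $\frac1r(a_1,\dots,a_n)$.

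Our first result describes all the singularities that occur in dimension three.

\begin{mainA}
Let $G\subset GL_3$ be a finite abelian subgroup. Then $\Hilb^G(\A^3)$ is covered by open sets isomorphic to $\A^3$ or to the quadric cone $\{t_1t_2=t_3t_4\}\subset\A^4$. In particular it is normal, and its singular locus consists of finitely many ordinary double points.
\end{mainA}

The $G$-Hilbert scheme is also the limit F-blowup $\FB_{(\infty)}(\A^n/G)$ of Yasuda (Section \ref{sec:FB}). Kaijima \cite{Kai} showed that the conclusion of Main Theorem A has two consequences in that setting, so these now hold for every $G$.

\begin{cor}\label{cor:FB}
Let $G\subset GL_3$ be a finite abelian subgroup and let $X=\A^3/G$.
\begin{enumerate}[(a)]
\item Every essential divisor over $X$ appears as a prime divisor on $\Hilb^G(\A^3)$.
\item The iterated limit F-blowup $\FB_{(\infty)}(\FB_{(\infty)}(X))$ is a resolution of $X$.
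\end{enumerate}
\end{cor}

Part (a) answers a problem of Ch\'avez-Mart\'inez, Duarte and Yasuda \cite[Problem 1.1]{CMDY} for all abelian quotient threefolds. It is known to fail in dimension four \cite{CMKY}. Part (b) answers Yasuda's question on iterated F-blowups \cite[Question 1.4]{Yas} for the same threefolds.

Our second result shows that Main Theorem A has no analogue in dimension four, even for Gorenstein quotients. By the number of \emph{branches} of a variety at a point we mean the number of preimages of that point in the normalization.

\begin{mainB}
Let $k\geq2$, put $d=2k-1$, and let $m>2kd$ be an integer. Then for
\[
G=\tfrac1{km}(1,\ m+d,\ m-1,\ -2m-d)\subset SL_4,
\]
the scheme $\Hilb^G(\A^4)$ has a point with at least $k$ branches. In particular it is not normal.
\end{mainB}

For $k=2$ the first two examples are $\frac1{26}(1,16,12,23)$ and the isolated singularity $\frac1{28}(1,17,13,25)$. Adding coordinates with trivial action gives examples in all higher dimensions (Lemma \ref{lem:add}). Therefore $\Hilb^G(\A^n)$ is normal for all finite abelian $G\subset GL_n$ if and only if $n\leq3$, and the same is true with $SL_n$ in place of $GL_n$.

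Our last result says that these examples are typical.

\begin{mainC}
Let $\Bbbk=\CC$ and fix $n\geq4$ and $k\geq2$. Among the diagonal cyclic subgroups $G\subset GL_n$ of order $r$, the proportion for which $\Hilb^G(\A^n)$ has a point with at least $k$ branches tends to $1$ as $r\to\infty$. The same holds among the diagonal cyclic subgroups of $SL_n$.
\end{mainC}

\subsection{Background and motivation}

The $G$-Hilbert scheme was introduced by Ito and Nakamura \cite{IN}. For $n=2$ it is the minimal resolution \cite{Kid,Ish}, and for $G\subset SL_3$ it is a crepant resolution \cite{Nak,BKR}. Outside $SL_3$, K\k{e}dzierski \cite{Ked} proved the conclusion of Main Theorem A for the terminal quotients $\frac1r(1,a,r-a)$. Kaijima \cite{Kai} recently extended it to all $G$ for which $\A^3/G$ is canonical. This is the strongest earlier result that we know. Its proof goes through the classification of canonical quotient threefolds and computes the charts family by family. Our argument uses no classification.

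In the other direction, the non-normal example of \cite[Example 5.7]{CMT} is a subgroup of $GL_6$ of order $5^4$. We are not aware of an earlier example with $n\leq5$.

\subsubsection{Test sets in integer programming}

Finding the monomial of least weight in a given character of $G$ is an integer program. The coordinate functions on a chart of $\Hilb^G(\A^n)$ give a test set for it, closely related to Scarf's \emph{neighbors of the origin} \cite{Sca}. B\'ar\'any and Scarf \cite{BS} proved that for a generic $4\times3$ matrix, the cone spanned by the neighbors on one side of a row has three or four generators, and that four generators form a parallelogram. Theorem \ref{thm:three} below is a version of this statement for semigroups and without a genericity assumption. We prove it directly.

The group $\frac15(1,2,3)$, which is among those treated in \cite{Ked}, shows what to expect. Give $x,y,z$ weights close to $2,1,2$. The monomials of least weight in the five characters are $1,x,y,z,y^2$, and the ring of the corresponding chart is generated by
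\[
\frac{x^2}{y},\quad \frac{y^3}{x},\quad \frac{z^2}{x},\quad yz,\quad \frac{xz}{y^2},\quad \frac{xy}{z}.
\]
Two of these are redundant, since
\[
\frac{x^2}{y}=\frac{xz}{y^2}\cdot\frac{xy}{z},\qquad
yz=\frac{y^3}{x}\cdot\frac{xz}{y^2}=\frac{z^2}{x}\cdot\frac{xy}{z}.
\]
The last equality is the equation of the quadric cone. For a general group the corresponding list can be long, and the point is that at most four of its members are ever needed.

\subsubsection{Further questions}

Our methods are toric and say nothing about the following.

\begin{ques}
Is $\Hilb^G(\A^3)$ normal for every finite subgroup $G\subset GL_3$, abelian or not?
\end{ques}

We also do not know the smallest order of an abelian group in dimension four with non-normal $G$-Hilbert scheme, and our proof of Main Theorem C gives no rate of convergence.

\subsection{Minimal monomials}\label{sec:minimal}

Let $M\subset\ZZ^n$ be the lattice of exponents of $G$-invariant Laurent monomials. The quotient $\ZZ^n/M$ is the character group of $G$, and $G\subset SL_n$ if and only if $M$ contains $\one=(1,\dots,1)$. For $u,v\in\RR^n$ we write $u\leq v$ if $u_i\leq v_i$ for all $i$, and $u<v$ if $u_i<v_i$ for \emph{all} $i$. We write $v=v^+-v^-$, where $v^\pm\geq0$ have disjoint supports. A \emph{weight} is a vector $w\in\RR^n_{>0}$.

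It will be useful to allow arbitrary lattices of full rank in $\RR^n$.

\begin{defn}
Let $\Lambda\subset\RR^n$ be a lattice and $w$ a weight. A vector $u\geq0$ is \emph{$w$-minimal} for $\Lambda$ if there is no $z\in\Lambda$ with $z\leq u$ and $w\cdot z>0$.
\end{defn}

For $\Lambda=M$ and $u\in\NN^n$, this says that no monomial with the same character as $x^u$ has smaller weight. If $u$ is $w$-minimal and $0\leq u'\leq u$, then $u'$ is $w$-minimal.

A weight is \emph{generic} if $w\cdot v\neq0$ for all nonzero $v\in M$. In that case each $u\in\NN^n$ is congruent modulo $M$ to a unique $w$-minimal vector $\bar u\in\NN^n$. Let $\Gamma_w\subset\NN^n$ be the set of these vectors, and let $A_w\subset M$ be the semigroup generated by the differences $u-\bar u$ for $u\in\NN^n$. The varieties $\Spec\Bbbk[A_w]$ cover $\Hilb^G(\A^n)$ (Theorem \ref{thm:charts}), so Main Theorem A follows from the next statement.

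\begin{thm}\label{thm:three}
Let $M\subset\ZZ^3$ be a sublattice of finite index and $w$ a generic weight. Then $A_w$ is generated either by a basis of $M$, or by four vectors that span $M$ and satisfy $a_1+a_2=a_3+a_4$.
\end{thm}

Failure of normality is detected by weights that are not generic. For a lattice $\Lambda$ and any weight $w$, put
\[
L_w(\Lambda)=\Lambda\cap w^\perp,\qquad
L'_w(\Lambda)=\langle\, v\in L_w(\Lambda): v^+\text{ is $w$-minimal}\,\rangle .
\]
We call $\Lambda$ \emph{$k$-defective} if the subgroup $L'_w(\Lambda)$ has index exactly $k$ in $L_w(\Lambda)$ for some weight $w$.

\begin{prop}\label{prop:branches}
If $M$ is $k$-defective and $k$ is prime to the characteristic, then $\Hilb^G(\A^n)$ has a point with at least $k$ branches.
\end{prop}

This reduces Main Theorems B and C to two statements about lattices.

\begin{thm}\label{thm:example}
The lattice of the group in Main Theorem B is $k$-defective.
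\end{thm}

\begin{thm}\label{thm:density}
Fix $n\geq4$ and $k\geq2$. Among the sublattices $M\subset\ZZ^n$ with $\ZZ^n/M$ cyclic of order $r$, the proportion that are $k$-defective tends to $1$ as $r\to\infty$. The same holds among those that contain $\one$.
\end{thm}

\section{The geometry of $\Hilb^G(\A^n)$}

This section recalls the toric charts of the $G$-Hilbert scheme and translates our geometric statements into properties of the semigroups $A_w$.

\subsection{Toric charts}

For a generic weight $w$, the monomials $x^u$ with $u\notin\Gamma_w$ span the initial ideal $\operatorname{in}_w(I_M)$ of the lattice ideal $I_M=(x^u-x^{u'}:u-u'\in M)$. Every monomial initial ideal of $I_M$ arises in this way. We use Nakamura's description of the charts, in the corrected form due to Craw, Maclagan and Thomas.

\begin{thm}[{\cite[Theorem 2.11]{Nak}, \cite[Theorem 5.2]{CMT}}]\label{thm:charts}
As $w$ ranges over the generic weights, the affine varieties $\Spec\Bbbk[A_w]$ form an open cover of $\Hilb^G(\A^n)$.
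\end{thm}

\subsection{Corners and atoms}

Fix a generic weight $w$ and write $\Gamma=\Gamma_w$ and $A=A_w$. A \emph{corner} is a minimal element of $\NN^n\setminus\Gamma$ with respect to $\leq$. A \emph{corner vector} is a vector $u-\bar u$ with $u$ a corner. An \emph{atom} is a nonzero element of $A$ that is not a sum of two nonzero elements of $A$. The following facts are standard (compare \cite[Section 1]{Nak}).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(a)]
\item If $v\in M$ and $v^-\in\Gamma$, then $v\in A$.
\item If $v\in A$ is nonzero, then $w\cdot v>0$ and $v^+\notin\Gamma$.
\item The semigroup $A$ generates $M$ as a group.
\item If $a=u-\bar u$ is a corner vector, then $a^+=u$ and $a^-=\bar u$.
\item The atoms generate $A$, and every atom is a corner vector.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\overline{v^+}=v^-$. For (b), every nonzero generator of $A$ has positive weight. If $v^+\in\Gamma$ then $-v\in A$ by (a), which is impossible. Part (c) follows from the identity
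\begin{equation}\label{eq:difference}
v=(v^+-\overline{v^+})-(v^--\overline{v^-}),\qquad v\in M .
\end{equation}
For (d), if $u$ and $\bar u$ both had positive $i$-th coordinate, then $u-e_i$ and $\bar u-e_i$ would be distinct congruent elements of $\Gamma$.

For (e), take $u\in\NN^n\setminus\Gamma$ and a corner $u_0\leq u$. The vector $u'=u-u_0+\bar u_0\in\NN^n$ has smaller weight than $u$, and $u-\bar u=(u_0-\bar u_0)+(u'-\overline{u'})$. By induction on the weight, the finitely many corner vectors generate $A$. Their weights are positive, so the atoms are among them and generate $A$.
\end{proof}

\subsection{Counting branches}

\begin{proof}[Proof of Proposition \ref{prop:branches}]
Choose a weight $w$ for which $L'=L'_w(M)$ has index $k$ in $L=L_w(M)$. Since $|G|e_i\in M$, a vector that is minimal for some weight has all coordinates less than $|G|$. There are finitely many such vectors in $\NN^n$, and failing to be minimal is an open condition on the weight. So we can choose a generic weight $w'$ near $w$ such that every element of $\Gamma_{w'}$ is $w$-minimal. Put $A=A_{w'}$ and form $\bar u$ with respect to $w'$.

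For $u\in\NN^n$ we then have $w\cdot(u-\bar u)\geq0$, with equality exactly when $u$ is $w$-minimal. Hence $w\geq0$ on $A$, and the semigroup $F=A\cap L$ is generated by the vectors $u-\bar u$ with $u$ a $w$-minimal vector. Such a vector has positive part at most $u$, so it lies in $L'$. Conversely, let $v\in L$ with $v^+$ a $w$-minimal vector. Then $v^-$ is $w$-minimal too, since it has the same character and the same weight. By \eqref{eq:difference}, $v$ is a difference of two elements of $F$. Thus $F$ generates the group $L'$.

By Lemma \ref{lem:basic}(c), the normalization of $\Bbbk[A]$ is $\Bbbk[\widetilde A]$, where $\widetilde A=M\cap\RR_{\geq0}A$. As $L'$ has finite index in $L$, the cone $\RR_{\geq0}F$ has nonempty interior in $L\otimes\RR$. Therefore $\widetilde F=\widetilde A\cap L$ generates $L$.

Each character $\chi\colon L\to\Bbbk^*$ now defines a point of $\Spec\Bbbk[\widetilde A]$, namely the semigroup homomorphism $\widetilde A\to(\Bbbk,\cdot)$ that equals $\chi$ on $\widetilde F$ and vanishes elsewhere. Different characters give different points. The $k$ characters that are trivial on $L'$ all give the same point of $\Spec\Bbbk[A]$, which is open in $\Hilb^G(\A^n)$.
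\end{proof}

\subsection{Essential divisors and F-blowups}\label{sec:FB}

An exceptional divisor over a normal variety $X$ is \emph{essential} if, on every resolution, its center is an irreducible component of the preimage of the singular locus. For a toric variety $X$, the $l$-th F-blowup is the universal birational flattening of the toric morphism that raises coordinates to the $l$-th power. It is independent of $l$ for $l\gg0$, and the stable value is $\FB_{(\infty)}(X)$. One has $\FB_{(\infty)}(\A^n/G)\cong\Hilb^G(\A^n)$ by \cite{Yas,TY}.

\begin{proof}[Proof of Corollary \ref{cor:FB}, assuming Main Theorem A]
We follow \cite{Kai}. Every essential divisor over a $\QQ$-factorial affine toric variety appears on every toric resolution \cite[Proposition A.8]{CMDY}. By Main Theorem A, the fan of $\Hilb^G(\A^3)$ becomes smooth once each of its quadrilateral cones is cut along a diagonal. This adds no rays, which proves (a).

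F-blowups can be computed chart by chart, and they do not change a smooth chart. For $l\geq2$, the $l$-th F-blowup of the quadric cone is the blowup of its vertex \cite[Section 5]{Kai}, which is smooth. This proves (b).
\end{proof}

\section{Deforming the lattice}\label{sec:deform}

Here we show that being $k$-defective survives suitable small deformations of the lattice. These results are needed only for Theorem \ref{thm:density}. We will twice use the fact that a sufficiently large dilate of an open simplex contains a lattice point, wherever it is placed. The required dilation factor is bounded when the simplex and the lattice vary in compact families.

\subsection{Lattices in $\RR^n$}

For $g\in GL_n(\RR)$ near the identity and a weight $w$, define the weight $w_g$ by $w_g\cdot gz=w\cdot z$. Then $L_{w_g}(g\Lambda)=gL_w(\Lambda)$.

\begin{lemma}\label{lem:persist}
Let $\Lambda\subset\RR^n$ be a lattice and $w$ a weight. Put $L=L_w(\Lambda)$ and $L'=L'_w(\Lambda)$.
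\begin{enumerate}[(a)]
\item For all $g$ sufficiently near the identity, $gL'\subset L'_{w_g}(g\Lambda)$.
\item Suppose that for each $v\in L\setminus L'$ there is $z\in\Lambda$ with $z<v^+$ and $w\cdot z>0$. Then $gL'=L'_{w_g}(g\Lambda)$ for all $g$ sufficiently near the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $L'$ is generated by finitely many $v\in L$ with $v^+$ minimal. For (a) it suffices to show, for each of these, that $(gv)^+$ is $w_g$-minimal for $g\Lambda$ when $g$ is near the identity. Otherwise there are $g_j\to1$ and $z_j\in\Lambda$ with $g_jz_j\leq(g_jv)^+$ and $w\cdot z_j>0$. These inequalities bound the $z_j$, so a subsequence is constant, with value $z$ say. In the limit $z\leq v^+$ and $w\cdot z>0$, a contradiction.

For (b), let $v\in L$ and consider the open simplex $\{y:y<(gv)^+,\ w_g\cdot y>0\}$. It is a translate of the dilate of $\{y:y<0,\ w_g\cdot y>-1\}$ by the factor
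\[
w_g\cdot(gv)^+=\tfrac12\sum_i(w_g)_i\,|(gv)_i| .
\]
For $g$ in a fixed small neighborhood of the identity and for all but finitely many $v$, it therefore meets $g\Lambda$, and $(gv)^+$ is not minimal. For each of the finitely many remaining $v\in L\setminus L'$, the strict inequality $z<v^+$ gives $gz<(gv)^+$ when $g$ is near the identity. So $(gv)^+$ is not minimal for any $v\in L\setminus L'$.
\end{proof}

\begin{prop}\label{prop:open}
If some lattice in $\RR^n$ is $k$-defective, then the $k$-defective lattices contain a nonempty open set.
\end{prop}

\begin{proof}
Suppose that $L'=L'_w(\Lambda)$ has index $k$ in $L=L_w(\Lambda)$. For small $\varepsilon>0$ put $\phi(z)=z-\varepsilon(w\cdot z)\one$. This map fixes $w^\perp$ pointwise, and $w_\phi$ is a positive multiple of $w$. So $L_w(\phi\Lambda)=L$, and $L'\subset L'_w(\phi\Lambda)$ by Lemma \ref{lem:persist}(a).

If $v\in L\setminus L'$, there is $z\in\Lambda$ with $z\leq v^+$ and $w\cdot z>0$. Then $\phi(z)<v^+$ and $w\cdot\phi(z)>0$. Hence $L'_w(\phi\Lambda)=L'$, and $\phi\Lambda$ satisfies the hypothesis of Lemma \ref{lem:persist}(b). Every lattice near $\phi\Lambda$ is therefore $k$-defective.
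\end{proof}

\subsection{Lattices containing $\one$}\label{sec:gorenstein}

The lattices of subgroups of $SL_4$ are too special for Proposition \ref{prop:open} to help, and we treat them through their rank three quotients. Put
\[
V=\RR^4/\RR\one,\qquad H=\Bigl\{p\in\RR^4:\sum_i p_i=0\Bigr\},\qquad \Delta=\{w\in\RR^4_{>0}:w\cdot\one=1\}.
\]
For $w\in\Delta$ define a linear isomorphism $F_w\colon V\to H$ by
\[
F_w(z)=\bigl(w_i(z_i-w\cdot z)\bigr)_{i=1}^4 .
\]
Let $M\subset\ZZ^4$ be a sublattice of finite index containing $\one$, and let $\overline M=M/\ZZ\one\subset V$. Pairing with $w\in\Delta$ gives a homomorphism $\overline M\to\RR/\ZZ$. The group $L_w(M)$ maps isomorphically onto its kernel, and we identify the two.

Following Scarf \cite{Sca}, call an element $p$ of a lattice in $H$ a \emph{neighbor} if no lattice vector $q$ satisfies $q<p^+$.

\begin{lemma}\label{lem:neighbor}
Let $w\in\Delta$ and $v\in L_w(M)$.
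\begin{enumerate}[(a)]
\item The vector $v^+$ is $w$-minimal if and only if $F_w(v)$ is a neighbor in $F_w(\overline M)$.
\item If $v^+$ is $w$-minimal and $z\in M$ satisfies $F_w(z)\leq F_w(v)^+$, then $z$ is congruent modulo $\ZZ\one$ to a vector $z'\in L_w(M)$ with $z'\leq v^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w\cdot v=0$, the inequality $F_w(z)<F_w(v)^+$ is equivalent to
\begin{equation}\label{eq:strict}
z<v^++(w\cdot z)\one ,
\end{equation}
and likewise with $\leq$ in place of $<$. If $z\leq v^+$ and $w\cdot z>0$, then \eqref{eq:strict} holds. Conversely, suppose that $z\in M$ satisfies \eqref{eq:strict}. Add a multiple of $\one$ so that $0<w\cdot z\leq1$. Then $z<v^++\one$, and $z\leq v^+$ because both vectors are integral. This proves (a).

For (b), add a multiple of $\one$ so that $0\leq w\cdot z<1$. Again $z<v^++\one$, so $z\leq v^+$. Minimality then forces $w\cdot z=0$.
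\end{proof}

The next proposition transfers the index $[L_w:L'_w]$ from one group to another. Its hypothesis is the following condition on the pair $(M,w)$.
\begin{enumerate}
\item[$(\ast)$] The group $L'_w(M)$ is generated by finitely many nonzero vectors $\lambda$ such that $\lambda^+$ is $w$-minimal and the only $z\in L_w(M)$ with $z\leq\lambda^+$ are $0$ and $\lambda$.
\end{enumerate}

\begin{prop}\label{prop:transfer}
Suppose that $w\in\Delta$ and $(M,w)$ satisfies $(\ast)$. There is an open set $O\subset GL(H)$, containing the identity and stable under positive scalars, with the following property. Let $N\subset\ZZ^4$ be a sublattice of finite index containing $\one$, let $w'\in\Delta$, and let $\varphi\in GL(V)$ map $\overline M$ onto $\overline N$. Assume that
\begin{enumerate}[(i)]
\item $F_{w'}\,\varphi\,F_w^{-1}\in O$, and
\item $w'\cdot\varphi(z)=w\cdot z$ in $\RR/\ZZ$ for all $z\in\overline M$.
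\end{enumerate}
Then $\varphi$ maps $L_w(M)$ onto $L_{w'}(N)$ and $L'_w(M)$ onto $L'_{w'}(N)$.
\end{prop}

\begin{proof}
Put $\Lambda=F_w(\overline M)$, $K=F_w(L_w(M))$ and $K'=F_w(L'_w(M))$. We claim that for $g\in GL(H)$ near the identity, the set
\[
\{p\in K: gp\text{ is a neighbor in }g\Lambda\}
\]
generates $K'$.

Let $p=F_w(\lambda)$ with $\lambda$ as in $(\ast)$. By Lemma \ref{lem:neighbor}(b), the compact simplex $\{q\in H:q\leq p^+\}$ meets $\Lambda$ only in $0$ and $p$. For $g$ near the identity, the simplex $\{q\in H:q\leq(gp)^+\}$ then meets $g\Lambda$ only in $0$ and $gp$. Neither of these is strictly less than $(gp)^+$, because $gp$ has both a positive and a negative coordinate. So $gp$ is a neighbor.

An element $p\in K\setminus K'$ is not a neighbor, by Lemma \ref{lem:neighbor}(a), and this is an open condition in $g$. The simplex $\{q\in H:q<(gp)^+\}$ is a translate of a dilate of a fixed simplex, with factor $\frac12\sum_i|(gp)_i|$. So only finitely many $p$ need to be considered, and the claim follows.

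Let $O$ consist of the positive multiples of the elements of an open neighborhood of the identity on which the claim holds. Scaling does not affect neighbors, so the claim holds on $O$. Condition (ii) gives $\varphi(L_w(M))=L_{w'}(N)$. With $g=F_{w'}\varphi F_w^{-1}$ we have $F_{w'}(\overline N)=g\Lambda$. The claim and Lemma \ref{lem:neighbor}(a), applied to $(N,w')$, now give $\varphi(L'_w(M))=L'_{w'}(N)$.
\end{proof}

\section{Proofs of the theorems}

It remains to prove Theorems \ref{thm:three}, \ref{thm:example} and \ref{thm:density}. We begin with a reduction in the number of variables.

\subsection{Adding a coordinate}

Identify $\ZZ^{n-1}$ with the vectors in $\ZZ^n$ whose last coordinate is zero. If $M$ is the lattice of $G$, then $M\cap\ZZ^{n-1}$ is the lattice of the image of $G$ in $GL_{n-1}$.

\begin{lemma}\label{lem:add}
Let $M\subset\ZZ^n$ have finite index. If $M_0=M\cap\ZZ^{n-1}$ is $k$-defective, then so is $M$.
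\end{lemma}

\begin{proof}
Let $w_0$ be a weight with $[L_{w_0}(M_0):L'_{w_0}(M_0)]=k$. Choose generators $v_1,\dots,v_s$ of $L'_{w_0}(M_0)$ with $w_0$-minimal positive parts. Let $w=(w_0,t)$, where $t>0$ exceeds every $w_0\cdot v_j^+$ and is not a rational combination of the coordinates of $w_0$. Then $L_w(M)=L_{w_0}(M_0)$.

A vector that is not minimal for $M_0$ is not minimal for $M$, so $L'_w(M)\subset L'_{w_0}(M_0)$. For the other inclusion, suppose that $z\in M$ satisfies $z\leq v_j^+$ and $w\cdot z>0$. If $z_n<0$, then $w\cdot z\leq w_0\cdot v_j^+-t<0$. Hence $z\in M_0$, which contradicts the choice of $v_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

Let $n=3$, fix a generic weight, and write $\Gamma$ and $A$ as before. Our aim is to show that $A$ has three atoms, or four atoms with $a_1+a_2=a_3+a_4$. In this subsection $\{i,j,l\}=\{1,2,3\}$.

Let $h_i$ be the least positive integer with $h_ie_i\notin\Gamma$. Then $h_ie_i$ is a corner, and we denote its corner vector by $X_i$. Call $v\in M$ \emph{short} if $|v_i|<h_i$ for all $i$. Every element of $\Gamma$ has $i$-th coordinate less than $h_i$, and so does every corner other than $h_ie_i$. By Lemma \ref{lem:basic}(d), it follows that
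\begin{equation}\label{eq:X}
(X_i)_i=h_i,\qquad -h_j<(X_i)_j\leq0\quad(j\neq i),
\end{equation}
and that every corner vector other than $X_1,X_2,X_3$ is short and has at least two positive coordinates.

Part (b) of the next lemma is where three variables are essential.

\begin{lemma}\label{lem:short}
\leavevmode
\begin{enumerate}[(a)]
\item If $v\in M$ has at most one negative coordinate and $v_i>-h_i$ for all $i$, then $v\in A$.
\item Every short vector lies in $A$ or in $-A$.
\item If $a$ is an atom, $v\in A$ is nonzero, and $v-a$ is short, then $v\in a+A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $v^-\in\Gamma$, so Lemma \ref{lem:basic}(a) applies. Part (b) follows, since one of $v$ and $-v$ has at most one negative coordinate. In (c), if $v-a\notin A$, then $a-v$ is a nonzero element of $A$ by (b). Then $a=v+(a-v)$ is not an atom.
\end{proof}

\begin{lemma}\label{lem:Y}
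An atom other than $X_1,X_2,X_3$ is short and has two positive coordinates and one negative coordinate. For each $i$ there is at most one such atom with negative $i$-th coordinate. If it exists we denote it by $Y_i$, and then every short vector $v$ with $v_j,v_l>0$ lies in $Y_i+A$.
\end{lemma}

\begin{proof}
Such an atom $a$ is a corner vector, so it is short with at least two positive coordinates. Suppose that $a\geq0$, and choose $j$ with $a_j>0$. By \eqref{eq:X}, the vector $a-X_j$ has $j$-th coordinate strictly between $-h_j$ and $0$, and its other coordinates are nonnegative. It is a nonzero element of $A$ by Lemma \ref{lem:short}(a), a contradiction. So $a$ has a negative coordinate, say $a_i<0$.

Let $v$ be short with $v_j,v_l>0$. Then $v\in A$ by Lemma \ref{lem:short}(a). If $v_i\leq0$, then $v-a$ is short, so $v\in a+A$ by Lemma \ref{lem:short}(c). If $v_i>0$, then $(v-a)^-=(a-v)^+$ is at most the corner $a^+$ and differs from it. So $(v-a)^-\in\Gamma$, and again $v\in a+A$. Taking for $v$ a second atom with the same signs as $a$ gives uniqueness.
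\end{proof}

Thus there are at most six atoms. The next lemma lowers the bound to four.

\begin{lemma}\label{lem:XY}
If $X_j$ and $Y_i$ are atoms, then $(Y_i-X_j)_l\geq h_l$. Moreover, $X_j$, $X_l$ and $Y_i$ cannot all be atoms.
\end{lemma}

\begin{proof}
Put $v=Y_i-X_j$. As a difference of distinct atoms, it lies in neither $A$ nor $-A$, so it is not short. We have $-h_j<v_j<0$. Also $|v_i|<h_i$, because the $i$-th coordinates of $Y_i$ and $X_j$ both lie in $(-h_i,0]$. Finally $v_l>0$. Hence $v_l\geq h_l$.

Now suppose that $X_j$, $X_l$ and $Y_i$ are atoms, and put $v=Y_i-X_j-X_l$. By the first part and \eqref{eq:X}, we have $v_l\geq0$, and symmetrically $v_j\geq0$. Also $v_i\geq(Y_i)_i>-h_i$. So $v\in A$ by Lemma \ref{lem:short}(a), and $Y_i=X_j+X_l+v$ is not an atom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The atoms span $M$ by Lemma \ref{lem:basic}, so there are at least three. If there are exactly three, they form a basis. Otherwise Lemma \ref{lem:XY} shows that there are exactly four, and after permuting the coordinates they are
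\[
\text{(I)}\quad X_2,\ Y_2,\ X_3,\ Y_3\qquad\text{or}\qquad\text{(II)}\quad X_1,\ Y_1,\ Y_2,\ Y_3 .
\]
Name them $a_1,a_2,a_3,a_4$ in the order shown. We claim that
\begin{equation}\label{eq:exchange}
a_1+a_2\in(a_3+A)\cup(a_4+A),\qquad a_3+a_4\in(a_1+A)\cup(a_2+A).
\end{equation}

First observe that if $X_j$ and $Y_j$ are atoms, then $v=X_j+Y_j$ is short and $v_j>0$, by \eqref{eq:X} and Lemma \ref{lem:Y}. Since $v^+\notin\Gamma$ by Lemma \ref{lem:basic}(b), the vector $v$ has a second positive coordinate.

In case (I), take $v=X_2+Y_2$. If $v_1>0$, then $v\in Y_3+A$ by Lemma \ref{lem:Y}. Otherwise $v_3>0$, and we look at $v-X_3$. Its third coordinate exceeds $-h_3$ and its second coordinate is positive. Its first coordinate is
\[
(X_2)_1+(Y_2-X_3)_1>-h_1+h_1=0
\]
by Lemma \ref{lem:XY}. So $v\in X_3+A$ by Lemma \ref{lem:short}(a). This proves the first half of \eqref{eq:exchange}, and the second half follows by exchanging the indices $2$ and $3$.

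In case (II), the vector $v=X_1+Y_1$ has $v_1>0$, and $v_2>0$ or $v_3>0$. By Lemma \ref{lem:Y} it lies in $Y_3+A$ or in $Y_2+A$. Next look at $Y_2+Y_3-X_1$. Its first coordinate exceeds $-h_1$. Its second coordinate is
\[
(Y_2)_2+(Y_3-X_1)_2>-h_2+h_2=0
\]
by Lemma \ref{lem:XY}, and the third is positive for the same reason. So $Y_2+Y_3\in X_1+A$, and \eqref{eq:exchange} is proved.

By \eqref{eq:exchange}, we can write $a_1+a_2$ as a sum of atoms in which $a_3$ or $a_4$ occurs. Neither $a_1$ nor $a_2$ occurs in this sum, since cancelling one of them would show that the other is not an atom or equals $a_3$ or $a_4$. The same reasoning applies to $a_3+a_4$. Hence
\[
a_1+a_2=c_3a_3+c_4a_4,\qquad a_3+a_4=c_1a_1+c_2a_2
\]
with integers $c_i\geq0$. The relations among four vectors spanning $M$ form a lattice of rank one. The relations $(1,1,-c_3,-c_4)$ and $(c_1,c_2,-1,-1)$ are both primitive, so they agree up to sign. Since $c_1\geq0$ they are equal, and all the $c_i$ are $1$.
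\end{proof}

In the first case of the theorem, $\Bbbk[A]$ is a polynomial ring in three variables. In the second, the kernel of $\Bbbk[t_1,\dots,t_4]\to\Bbbk[A]$ is a prime of height one containing the irreducible quadric $t_1t_2-t_3t_4$, so the quadric generates it. With Theorem \ref{thm:charts}, this proves Main Theorem A.

\subsection{Proof of Theorem \ref{thm:example}}\label{sec:example}

Here $k\geq2$, $d=2k-1$ and $m>2kd$, and $M$ is the lattice of $\frac1{km}(1,m+d,m-1,-2m-d)$. We must find a weight $w$ with $[L_w(M):L'_w(M)]=k$.

For $u\in\ZZ^4$ put $\xi(u)=u_1+du_2$ and $\eta(u)=u_3+du_4$. Then $M$ is the kernel of the homomorphism $\deg\colon\ZZ^4\to\ZZ/km\ZZ$ given by
\[
\deg u=\xi(u)-\eta(u)+m(u_2+u_3-2u_4).
\]
Choose an irrational number $s$ with $1<s<1+\frac1{kd}$, and let $w=(s,ds,1,d)$, so that $w\cdot u=s\xi(u)+\eta(u)$. The integer vectors orthogonal to $w$ are spanned by
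\[
\alpha=(d,-1,0,0),\qquad\beta=(0,0,d,-1).
\]
We have $\deg\alpha=-m$ and $\deg\beta=m(d+2)=m$ in $\ZZ/km\ZZ$. Therefore
\[
L_w(M)=\{i\alpha+j\beta: i\equiv j\pmod k\}.
\]

\begin{lemma}\label{lem:example}
The vectors $(k\alpha)^+$ and $(k\beta)^+$ are $w$-minimal. If $i$ and $j$ are both nonzero, then $(i\alpha+j\beta)^+$ is not $w$-minimal.
\end{lemma}

\begin{proof}
Suppose that $u\in\NN^4$ has the same degree as $(k\alpha)^+=kd\,e_1$ and smaller weight, and write $\xi=\xi(u)$ and $\eta=\eta(u)$. From $s\xi+\eta<skd<kd+1$ we get $\xi<kd$ and $\eta\leq kd$. Hence $0<kd-(\xi-\eta)\leq2kd<m$. This contradicts $\xi-\eta\equiv kd\pmod m$.

Suppose instead that $u$ has the same degree as $(k\beta)^+=kd\,e_3$ and smaller weight. Then $\xi,\eta<kd$, so $0<kd+(\xi-\eta)<m$. This contradicts $\xi-\eta\equiv-kd\pmod m$.

Finally let $i,j\neq0$. The monomial with exponent $(i\alpha+j\beta)^+$ is divisible by one of
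\[
x_1^dx_3^d,\qquad x_1^dx_4,\qquad x_2x_3^d,\qquad x_2x_4 .
\]
Each of these has $\xi=\eta=d$, so its weight is $d(s+1)$ and its degree is $cm$ for some $0\leq c<k$. The monomial $(x_1x_3)^c$ has the same degree, and its weight $c(s+1)$ is smaller because $c<k\leq d$. So none of the four is minimal, and neither is any multiple of one of them.
\end{proof}

If $i\alpha+j\beta\in L_w(M)$ and $ij=0$, then $k$ divides both $i$ and $j$. The lemma therefore gives
\[
L'_w(M)=\ZZ k\alpha\oplus\ZZ k\beta ,
\]
which has index $k$ in $L_w(M)$. This proves Theorem \ref{thm:example}, and with Proposition \ref{prop:branches} it proves Main Theorem B. \qed

\medskip

To see the failure of normality concretely, take $G=\frac1{26}(1,16,12,23)$ with coordinates $x,y,z,t$. The monomials $x^6$ and $y^2$ tie for least weight in their character, and so do $z^6$ and $t^2$. A suitable perturbation of $w$ gives a chart on which $x^6/y^2$ and $z^6/t^2$ are regular. Their product is the square of the invariant rational function $x^3z^3/yt$. That function is not regular on the chart: both $x^3z^3$ and $yt$ lose to the lighter monomial $xz$, and the exponent $\alpha+\beta$ does not lie in $L'_w(M)$.

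\begin{rem}\label{rem:ast}
After scaling $w$ into $\Delta$, the pair $(M,w)$ satisfies condition $(\ast)$ with generators $k\alpha$ and $k\beta$. Indeed, $i\alpha+j\beta\leq kd\,e_1$ forces $j=0$ and $0\leq i\leq k$. If this vector lies in $L_w(M)$, then $i$ is $0$ or $k$. The same argument applies to $k\beta$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:density}}

Fix $k\geq2$. We must show that almost all sublattices with cyclic quotient are $k$-defective. The plan is to find an open set of full measure in the space $\mathcal X_n$ of lattices of covolume one, and then to apply the equidistribution theorem recalled in Appendix \ref{app}. Marklof and Str\"ombergsson \cite{MS} pass to the space of lattices in a similar way to study diameters of circulant graphs.

\begin{proof}[Proof for $GL_n$ with $n\geq4$]
A positive diagonal matrix $g$ preserves the order $\leq$ and takes weights $w$ to weights $w_g$. So the property of being $k$-defective is invariant under positive diagonal matrices, and in particular under scaling. Let $\mathcal D\subset\mathcal X_n$ be the interior of the set of $k$-defective lattices. It is nonempty by Theorem \ref{thm:example}, Lemma \ref{lem:add} and Proposition \ref{prop:open}. It is invariant under the positive diagonal subgroup of $SL_n(\RR)$, so it has measure $1$ by Theorem \ref{thm:moore}. Theorem \ref{thm:hecke} now gives the result.
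\end{proof}

\begin{proof}[Proof for $SL_n$ with $n\geq5$]
If $\one\in M$, then $M=M_0\oplus\ZZ\one$ with $M_0=M\cap\ZZ^{n-1}$, and $\ZZ^n/M\cong\ZZ^{n-1}/M_0$. The map $M\mapsto M_0$ is a bijection onto the finite index sublattices of $\ZZ^{n-1}$. The result follows from Lemma \ref{lem:add} and the case of $GL_{n-1}$.
\end{proof}

\begin{proof}[Proof for $SL_4$]
We use the notation of Section \ref{sec:gorenstein}. Identify $\ZZ^4/\ZZ\one$ with $\ZZ^3$, so that $\mathcal X_3$ is the space of lattices of covolume one in $V$. The lattices $N\subset\ZZ^4$ to be counted correspond to the sublattices $\overline N\subset\ZZ^3$ with cyclic quotient of order $r$.

Fix a pair $(M,w)$ from Section \ref{sec:example}, with $w$ scaled into $\Delta$. By Remark \ref{rem:ast}, Proposition \ref{prop:transfer} applies and gives an open set $O\subset GL(H)$. The set
\[
\mathcal U=\{gF_w(\overline M):g\in O\}
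\]
of lattices in $H$ is nonempty, open and invariant under scaling. Let $\mathcal V\subset\mathcal X_3$ be the open set of lattices $\Lambda$ such that $F_{w'}(\Lambda)\in\mathcal U$ for some $w'\in\Delta$.

\smallskip
\emph{Step 1: $\mathcal V$ has measure $1$.} For $0<t<1$ let $w(t)=\bigl(\frac{1-t}3,\frac{1-t}3,\frac{1-t}3,t\bigr)\in\Delta$. Write $V=V_0\oplus\RR e_4$, where $V_0$ is the image of $\{(z_1,z_2,z_3,0):z_1+z_2+z_3=0\}$. For $z$ in this plane we compute
\[
F_{w(t)}(z)=\tfrac{1-t}3\,z,\qquad F_{w(t)}(e_4)=\tfrac{1-t}3\,t\,(-1,-1,-1,3).
\]
So $F_{w(t)}$ is a positive multiple of $F\circ D_t$. Here $F\colon V\to H$ is an isomorphism independent of $t$, and $D_t\in SL(V)$ acts by $t^{-1/3}$ on $V_0$ and by $t^{2/3}$ on $e_4$. By Theorem \ref{thm:moore}, for almost every $\Lambda\in\mathcal X_3$ there is $t\in(0,1)$ with $D_t\Lambda\in F^{-1}(\mathcal U)$. All such $\Lambda$ lie in $\mathcal V$.

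\smallskip
\emph{Step 2: each $\Lambda_1\in\mathcal V$ has an open neighborhood $\mathcal V_1$ such that, for all large $r$, every $N\ni\one$ of index $r$ with $r^{-1/3}\overline N\in\mathcal V_1$ is $k$-defective.} By the definition of $\mathcal V$, there are $w_1\in\Delta$ and $\psi_1\in GL(V)$ with $\psi_1(\overline M)=\Lambda_1$ and $F_{w_1}\psi_1F_w^{-1}\in O$. Choose an open ball $B\subset\Delta$ around $w_1$ and a relatively compact open neighborhood $\Psi\subset GL(V)$ of $\psi_1$ such that
\[
F_{w'}\,\psi\,F_w^{-1}\in O\qquad\text{for all }w'\in B,\ \psi\in\Psi .
\]
Let $\mathcal V_1$ be the set of lattices in $\mathcal X_3$ of the form $\psi(\overline M)$ with $\psi\in\Psi$.

Suppose that $\overline N=\varphi(\overline M)$, where $\varphi=r^{1/3}\psi$ and $\psi\in\Psi$. Then condition (i) of Proposition \ref{prop:transfer} holds for every $w'\in B$. To arrange condition (ii), fix a basis $b_1,b_2,b_3$ of $\overline M$ and choose lifts $z_1,z_2,z_3\in N$ of $\varphi(b_1),\varphi(b_2),\varphi(b_3)$. Consider the affine map
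\[
B\to\RR^3,\qquad w'\mapsto(w'\cdot z_1,\ w'\cdot z_2,\ w'\cdot z_3).
\]
Its linear part is $r^{1/3}$ times an isomorphism that stays in a compact set of isomorphisms as $\psi$ ranges over $\Psi$. Once $r$ exceeds a bound depending only on $B$ and $\Psi$, the image contains a unit cube and so maps onto $(\RR/\ZZ)^3$. We can then choose $w'\in B$ with $w'\cdot z_j=w\cdot b_j$ in $\RR/\ZZ$ for all $j$, which is condition (ii). Proposition \ref{prop:transfer} gives $[L_{w'}(N):L'_{w'}(N)]=k$.

\smallskip
\emph{Step 3: conclusion.} Let $\varepsilon>0$. By Step 1, finitely many of the neighborhoods from Step 2 have a union $\mathcal W$ of measure greater than $1-\varepsilon$. For large $r$, every $N$ of index $r$ with $r^{-1/3}\overline N\in\mathcal W$ is $k$-defective. By Theorem \ref{thm:hecke}, the proportion of such $N$ among those being counted has lower limit greater than $1-\varepsilon$.
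\end{proof}

This completes the proof of Theorem \ref{thm:density}. Diagonal cyclic subgroups of order $r$ correspond bijectively to sublattices with cyclic quotient of order $r$, so Main Theorem C follows from Proposition \ref{prop:branches}.

\appendix
\section{The space of lattices}\label{app}

We record the two results from homogeneous dynamics used above. For $n\geq2$, the space $\mathcal X_n=SL_n(\RR)/SL_n(\ZZ)$ parametrizes the lattices of covolume one in $\RR^n$. It carries a unique $SL_n(\RR)$-invariant probability measure $\mu$, and every nonempty open set has positive measure.

\begin{thm}[Moore \cite{Moo}]\label{thm:moore}
A one-parameter subgroup $(g_s)_{s\in\RR}$ of $SL_n(\RR)$ with noncompact closure acts ergodically on $(\mathcal X_n,\mu)$. In particular, if $U\subset\mathcal X_n$ is nonempty and open, then for almost every $\Lambda$ there is $s>0$ with $g_s\Lambda\in U$.
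\end{thm}

The second sentence follows from the first by Birkhoff's ergodic theorem.

Let $\mathcal H_r$ be the set of sublattices $M\subset\ZZ^n$ with $\ZZ^n/M$ cyclic of order $r$. It is the $SL_n(\ZZ)$-orbit of $\operatorname{diag}(1,\dots,1,r)\ZZ^n$, so its rescaled members form a single set of Hecke points.

\begin{thm}[Clozel--Oh--Ullmo \cite{COU}, see also \cite{EO}]\label{thm:hecke}
As $r\to\infty$, the lattices $r^{-1/n}M$ with $M\in\mathcal H_r$ become equidistributed with respect to $\mu$. In particular, for every open set $U\subset\mathcal X_n$,
\[
\liminf_{r\to\infty}\frac{\#\{M\in\mathcal H_r: r^{-1/n}M\in U\}}{\#\mathcal H_r}\geq\mu(U).
\]
\end{thm}

\end{document}
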